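\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[]{Character twists and the local factors \\ of $L$-functions of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $F$ be a function of degree 2 and integer conductor $q$ in the extended Selberg class, with an Euler factor $F_p$ at a prime $p\nmid q$, and let $m$ be the order of $p$ modulo $q$. We show that $1/F_p$ is a polynomial in $p^{-s}$ whenever the twists of $F$ by the characters of conductor $p,\dots,p^m$ are again of degree 2 in the class. This polynomial has the quadratic shape known from $\mathrm{GL}(2)$ or is a binomial, and cubic binomials do occur. For almost all $p$, the characters modulo $p$ already force $1/F_p$ to be a polynomial.

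\section{Introduction}

Two standard conjectures on the Selberg class $\S$ predict that the reciprocal of each local factor is a polynomial, and that a function stays in the class when it is twisted by a primitive character of conductor prime to its own. Kaczorowski and Perelli \cite{KP2015}, \cite{KPI} found that in degree 2 information of the second kind can be turned into information of the first kind. Here we work out what their hypothesis on the twists implies when it is made at one prime only. The setting is the extended Selberg class $\S^\sharp$. Its definition, and those of the degree, the conductor $q_F$ and the internal shift $\theta_F$, are given in Section 2.

For $F(s)=\sum_{n\ge1} a(n)n^{-s}$ in $\S^\sharp$, a Dirichlet character $\chi$ and a prime $p$, put
\[
F^\chi(s)=\sum_{n=1}^\infty \frac{a(n)\chi(n)}{n^s},\qquad F_p(s)=\sum_{k=0}^\infty \frac{a(p^k)}{p^{ks}}.
\]
We use the terminology of \cite{KPI}. The function $F$ {\it splits at} $p$ if, for some $\vartheta<1/2$,
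\begin{equation}\label{split}
F(s)=F_p(s)\sum_{p\nmid n}\frac{a(n)}{n^s},\qquad \log F_p(s)=\sum_{k=1}^\infty\frac{\beta_k}{p^{ks}},\qquad \beta_k\ll p^{\vartheta k}.
\end{equation}
Suppose that $F$ has degree 2, that $q_F\in\NN$ and $p\nmid q_F$, and let $m$ be the order of $p$ modulo $q_F$. Then $F$ is {\it weakly twist-regular} at $p$ if $F^\chi$ is an element of $\S^\sharp$ of degree 2 for all primitive $\chi$ of conductor $p,p^2,\dots,p^m$. It is {\it twist-regular} at $p$ if in addition $F^\chi$ has conductor $q_Fp^2$ for all $\chi$ of conductor $p$.

Theorem 1 of \cite{KPI} states that if $F$ splits and is weakly twist-regular at $p$, and if $p$ is large or $F\in\S$, then $F_p(s)$ is a rational function of $p^{-s}$ whose numerator has degree less than $m$. Thus $F_p(s)^{-1}$ is a polynomial when $m=1$. Theorem 2 of \cite{KPI} reaches this conclusion for any $m$, at the price of making the same hypotheses at a second prime congruent to $p$ modulo $q_F$. We remove these restrictions and find the shape of the polynomial.

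\medskip
{\bf Theorem 1.} {\sl Let $F\in\S^\sharp$ have degree $2$ and integer conductor, let $p\nmid q_F$ be any prime, and let $m$ be the order of $p$ modulo $q_F$. If $F$ splits and is weakly twist-regular at $p$, then $F_p(s)^{-1}$ is a polynomial in $p^{-s}$. More precisely, either
\begin{equation}\label{hecke}
F_p(s-i\theta_F)^{-1}=1-\frac{\lambda}{p^s}+\frac{\ep}{p^{2s}}\qquad\text{with}\quad \ep^m=1,\quad \lambda=\ep\overline\lambda,
\end{equation}
or $a(p)=0$ and, for some divisor $d$ of $m$,}
\begin{equation}\label{binomial}
F_p(s)^{-1}=1-\frac{a(p^d)}{p^{ds}}.
\end{equation}

\medskip
Formula \eqref{hecke} is the shape of the local factor of a newform of level $q_F$ whose character takes the value $\ep$ at $p$. By the theorem it holds whenever $a(p)\neq0$, although nothing is assumed about the conductors or root numbers of the twists.

Theorem 4 of \cite{KPI} bounds the degree of $F_p(s)^{-1}$ by 2 when $p$ is large, $F\in\S$, and $F$ is twist-regular at all primes not dividing $q_F$. This result also holds one prime at a time.

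\medskip
{\bf Theorem 2.} {\sl Let $F\in\S^\sharp$ have degree $2$ and integer conductor. If $F$ splits and is twist-regular at a prime $p\nmid q_F$, then $F_p(s)^{-1}$ is a polynomial in $p^{-s}$ of degree at most $2$.}

\medskip
The hypotheses so far involve $\varphi(p^m)-1$ twists, and $m$ may be as large as $\varphi(q_F)$. For almost all primes, $p-2$ twists are enough to obtain a polynomial. Let $\PP_q$ be the set of primes $p$ for which there are integers $1\le c<p$ and $r>1$ with
\begin{equation}\label{Pq}
r\equiv 1 \pmod c,\qquad p\equiv c\pmod{qr}.
\end{equation}

\medskip
{\bf Theorem 3.} {\sl For each $q\in\NN$ the set $\PP_q$ has density $1$ in the primes. Let $F\in\S^\sharp$ have degree $2$ and conductor $q$, let $F$ split at $p\in\PP_q$, and suppose that $F^\chi$ is an element of $\S^\sharp$ of degree $2$ for every non-principal $\chi$ modulo $p$. Then $F_p(s)^{-1}$ is a polynomial in $p^{-s}$. If these twists have conductor $qp^2$, its degree is at most $2$.}

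\medskip
It is natural to ask whether the hypotheses of Theorem 1 always give \eqref{hecke}, and whether Theorem 3 holds for all $p\nmid q$. Both answers are negative.

\medskip
{\bf Theorem 4.} {\sl Let $P(Z)=1+\sum_{j\ge1}u_jZ^j$ have real coefficients and radius of convergence greater than $1$, with $\sum_{j\geq1}|u_j|<1/3$. In each of the following cases there is an entire $F\in\S^\sharp$ of degree $2$ and conductor $q$ which splits at $p$, satisfies $F_p(s)^{-1}=P(p^{1/2-s})$, and has the stated property.

{\rm (a)} $p$ is an odd prime, $q>4p^2$ is an integer and $P$ is arbitrary. Then $F^\chi$ is an element of $\S^\sharp$ of degree $2$ for every non-principal $\chi$ modulo $p$.

{\rm (b)} $p=29$, $q=29^3-1$ and $P(Z)=1+u_3Z^3$. Then $F$ is weakly twist-regular at $p$.}

\medskip
By (b), the alternative \eqref{binomial} cannot be omitted from Theorem 1, nor the condition on the conductors from Theorem 2. In particular the hypotheses of Theorem 1 do not imply that $F$ is automorphic. By (a), the twists modulo a small prime do not even prevent $F_p$ from being transcendental. The use of Fuchsian groups of infinite covolume to solve functional equations goes back to Hecke \cite{Hecke}. Examples of another kind, showing that too few twists do not imply modularity, are due to Steiner \cite{Steiner}.

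The proofs in \cite{KPI} rest on the continuation and growth of the linear twists of $F$. We use instead the resonance of the coefficients with $e(\alpha n+2\sqrt{yn})$. The analytic input, Lemma 2, is a smoothed form of results of Kaczorowski and Perelli; see \cite{KP2005} and Lemmas 2 and 3 of \cite{InvII}. They compare such resonances at $\alpha=1/D$, with $D\equiv1 \pmod{q_F}$, in \cite{InvI} and \cite{InvII} in order to compute invariants of twists, and the first step of Section 4 is a comparison of this type. Those papers assume that the local factors are polynomial and that the coefficients satisfy a saturation condition. Here Lemma 5 takes the place of saturation. The main new point is identity \eqref{key}, which excludes poles of $F_p(s)^{-1}$ through its behaviour as $y\to0$.

We do not prove that every $F\in\S$ of degree 2 has a polynomial Euler product. Theorem 4 shows that a proof would have to use more than the functional equation and the splitting at the prime in question. The shape of the local factors is an assumption in converse theorems such as those of \cite{CF}, \cite{Booker} and \cite{BLZ}. We also leave open whether Theorem 3 holds for all large $p$, and we do not treat the primes dividing $q_F$, for which see \cite{KPI} and \cite{KPII}.

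\section{Notation}

As usual $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, while $\delta$ is a small positive number and $\tau(\chi)$ is the Gauss sum. A bar over a Dirichlet series or a Laurent series conjugates its coefficients.

A Dirichlet series $F\neq 0$ lies in $\S^\sharp$ if it converges absolutely for $\sigma>1$, becomes entire of finite order on multiplication by a power of $s-1$, and satisfies
\[
\gamma(s)F(s)=\omega\,\overline{\gamma(1-\overline s)}\;\overline F(1-s),\qquad \gamma(s)=Q_0^s\prod_{j}\Gamma(\lambda_js+\mu_j),
\]
where the product is finite, $|\omega|=1$, $Q_0,\lambda_j>0$ and $\Re\mu_j\ge0$. It lies in $\S$ if also $a(n)\ll n^\delta$ for all $\delta>0$ and \eqref{split} holds uniformly for all $p$. The degree is $2\sum\lambda_j$, and in degree 2
\[
q_F=(2\pi Q_0)^2\prod_j\lambda_j^{2\lambda_j},\qquad \theta_F=\sum_j\Im\mu_j.
\]
Let $\LL$ be the set of all vertical shifts of the functions of degree 2 in $\S^\sharp$. These satisfy functional equations of the same form, and $\LL$ is closed under conjugation. In the proofs of Theorems 1--3 we replace $F(s)$ by $F(s-i\theta_F)$. Thus $\theta_F=0$, and $F$ and the relevant twists lie in $\LL$, with unchanged conductors.

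The coefficients of a Dirichlet series are viewed as a function on $(0,\infty)$ which vanishes outside $\NN$. For $x\in\RR$ and $r>0$ define
\[
(T_xh)(y)=e(xy)h(y),\qquad (D_rh)(y)=\sqrt r\,h(y/r),\qquad\text{so that}\quad T_xD_r=D_rT_{rx}.
\]
For $h$ with locally finite support, $\alpha\in\RR$, $y,V>0$ and $w\in C_c^\infty(0,\infty)$ let
\[
S_V(h;\alpha,y;w)=\frac{y^{1/4}}{\sqrt2\,V}\sum_{x}\frac{h(x)}{x^{1/4}}\,e(\alpha x+2\sqrt{xy})\,w\Big(\frac{\sqrt x}{V}\Big).
\]
We fix $w_*$ with $\int w_*=1$ and put
\[
(E_\alpha h)(y)=\lim_{U\to\infty}\frac1{\log U}\int_1^U S_V(h;\alpha,y;w_*)\frac{dV}{V}
\]
when the limit exists. The operator $E_\alpha$ is linear. Since
\begin{equation}\label{scale}
S_V(D_rh;\alpha,y;w)=r^{-1/2}S_{V/\sqrt r}(h;r\alpha,ry;w),
\end{equation}
we have the following rules, in each of which one side exists if the other does:
\[
E_\alpha D_rh=D_{1/r}E_{r\alpha}h,\qquad E_\alpha T_xh=E_{\alpha+x}h.
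\]
Also $E_{\alpha+1}h=E_\alpha h$ if $h$ is supported on $\NN$.

Suppose that $F$ splits at $p$. We write $f$ for the function $n\mapsto a(n)$, $g$ for its restriction to the integers prime to $p$, and $g^\chi$ for $g\chi$. Define
\[
P(Z)=\sum_{k\ge0}u_kZ^k,\qquad \frac1{P(Z)}=\sum_{k\ge0}c_kZ^k,\qquad c_k=\frac{a(p^k)}{p^{k/2}},
\]
so that $F_p(s)^{-1}=P(p^{1/2-s})$. By \eqref{split}, $g(1)=P(0)=1$, and $P$ is holomorphic and non-zero on a disc of radius greater than 1. We let $Z$ act on functions as $D_p$. Then $g=P(Z)f$. If $B(Z)=\sum_{j\in\ZZ}B_jZ^j$ converges near $|Z|=1$, then $B(Z)g$ takes the value $p^{j/2}B_j\,g(n)$ at $p^jn$ for $p\nmid n$, and $B(Z)f=(B/P)(Z)g$. Finally, we put $R_0=1$ and, for $k\ge1$,
\begin{equation}\label{WR}
\begin{split}
W_k(Z)&=\sum_{\ell=0}^{k-1}c_\ell Z^\ell+\frac{c_{k-1}}{p-1}Z^{k-1},\\
R_k(Z)&=1-W_k(Z)P(Z)=\Big(-\frac{c_{k-1}}{p-1}Z^{k-1}+\sum_{\ell\ge k}c_\ell Z^\ell\Big)P(Z).
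\end{split}
\end{equation}

\section{Lemmas}

In Lemmas 1--3, $H\in\LL$ has coefficients $h$, conductor $Q$ and internal shift $\theta$. The first lemma is a Voronoi formula of classical type.

\medskip
{\bf Lemma 1.} {\it Let $\nu_j=-\frac14-\frac j2-i\theta$. There are constants $\kappa_j^\pm$, with $|\kappa_0^\pm|=1/\sqrt2$, such that for $\phi\in C_c^\infty(0,\infty)$ with Mellin transform $\widetilde\phi$,
\[
\begin{split}
\sum_nh(n)\phi(n)={}&\sum_\pm\sum_{j=0}^2\frac{\kappa_j^\pm}{\sqrt Q}\sum_n\overline h(n)\int_0^\infty\phi(x)\Big(\frac{nx}Q\Big)^{\nu_j}e\Big(\pm2\sqrt{\frac{nx}Q}\Big)dx\\
&+\operatorname{Res}(H\widetilde\phi)+O\Big(\int_0^\infty|\phi(x)|x^{-11/8}dx\Big).
\end{split}
\]
The residue is taken at the possible pole of $H$ on $\sigma=1$.}

\medskip
{\it Proof.} Apply Mellin inversion and move the contour to $\sigma=-3/8$, which is allowed since $H$ grows polynomially in vertical strips. There $H(s)=Q^{1/2-s}X(s)\overline H(1-s)$, where $X(s)$ has no poles on the line. By Stirling's formula, as $t\to\pm\infty$, $X(s)$ is $(|t|/2\pi)^{1-2s-2i\theta}e^{2it}$ times an asymptotic series in $1/t$ whose first coefficient has modulus 1.

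Let $z_j=2(1-s+\nu_j)$ and $X_j^\pm(s)=2\Gamma(z_j)(\mp4\pi i)^{-z_j}$. As $t\to\pm\infty$, $X_j^\pm(s)$ has an expansion of the same form starting with a non-zero multiple of $t^{-j}$, and for $j=0$ the first coefficient has modulus $\sqrt2$. As $t\to\mp\infty$ it decays exponentially. Hence the $\kappa_j^\pm$ can be chosen so that
\[
X(s)=\sum_\pm\sum_{j=0}^2\kappa_j^\pm X_j^\pm(s)+O\big((1+|t|)^{-5/4}\big)\qquad(\sigma=-3/8).
\]
The remainder gives the error term. In the other terms we expand $\overline H(1-s)$ and use
\[
\frac1{2\pi i}\int_{(-3/8)}X_j^\pm(s)u^{s-1}\widetilde\phi(s)\,ds=\int_0^\infty\phi(x)(ux)^{\nu_j}e(\pm2\sqrt{ux})\,dx.
\]
Since $\Re z_j\ge1/4$, this is the Cahen--Mellin formula when $\mp4\pi i$ is replaced by a number of positive real part. The rapid decay of $\widetilde\phi$ allows us to pass to the limit. \qed

\medskip
{\bf Lemma 2.} {\it There are constants $\kappa_H$ and $\omega_H^\pm$ of modulus $1$, with $\omega_H^+=e(1/8)\kappa_H$, such that for fixed $y>0$, $\alpha\ne0$ and $w$, as $V\to\infty$,
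\begin{equation}\label{S0}
S_V(h;0,y;w)=\kappa_H(yV^2)^{-i\theta}(D_{1/Q}\overline h)(y)\int_0^\infty w(v)v^{-2i\theta}dv+o(1),
\end{equation}
\begin{equation}\label{Sa}
S_V(h;\alpha,y;w)=\frac{\omega_H^\pm\sqrt Q|\alpha|\,e(-y/\alpha)}{(|\alpha|V^2)^{2i\theta}}\,S_{V'}\Big(\overline h;-\frac1{Q\alpha},\frac y{Q\alpha^2};v^{-4i\theta}w\Big)+o(1),
\end{equation}
where $\pm$ is the sign of $\alpha$ and $V'=\sqrt Q|\alpha|V$. Consequently $E_0h=0$ if $\theta\neq0$, while for $\theta=0$
\begin{equation}\label{E}
E_0h=\kappa_HD_{1/Q}\overline h,\qquad E_\alpha h=\omega_H^\pm\, T_{-1/\alpha}D_{Q\alpha^2}E_{-1/(Q\alpha)}\overline h.
\end{equation}
In the last formula one side exists if the other does.}

\medskip
{\it Proof.} Apply Lemma 1 to the sum defining $S_V$. The error term tends to 0. So does the residue, by partial integration, as the phase has no stationary point for large $V$. After the substitution $x=v^2$, the term indexed by $j$ and $\pm$ is
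\begin{equation}\label{term}
\frac{\sqrt2\,\kappa_j^\pm y^{1/4}}{\sqrt Q\,V^{1+j+2i\theta}}\sum_n\overline h(n)\Big(\frac nQ\Big)^{\nu_j}\int_0^\infty w_j\Big(\frac vV\Big)e(\alpha v^2+2Bv)\,dv,
\end{equation}
where $w_j(v)=v^{-j-2i\theta}w(v)$ and $B=\sqrt y\pm\sqrt{n/Q}$. For $\alpha=0$ the integral is $O(V(1+|B|V)^{-A})$ for every $A$. Only the term with $j=0$ and $B=0$ survives, and we get \eqref{S0} with $\kappa_H=\sqrt2\kappa_0^-$.

For $\alpha\ne0$ of sign $\eta$, Fourier inversion and Fresnel's integral show that the integral in \eqref{term} equals
\[
\frac{e(\eta/8-B^2/\alpha)}{\sqrt{2|\alpha|}}\Big\{w_j\Big(-\frac B{\alpha V}\Big)+O\big(V^{-2}(1+|B|/V)^{-A}\big)\Big\}.
\]
For large $V$ the main term vanishes unless $B=\sqrt y-\eta\sqrt{n/Q}$ and $n\ll V^2$. In that case
\[
w_j\Big(-\frac B{\alpha V}\Big)=w_j\Big(\frac{\sqrt n}{V'}\Big)+O\Big(\frac1V\Big),\qquad -\frac{B^2}\alpha=-\frac y\alpha-\frac n{Q\alpha}+2\sqrt{\frac{ny}{Q\alpha^2}}.
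\]
Since $\sum_{n\le x}|h(n)|\ll x^{1+\delta}$, the errors and the terms with $j\ge1$ contribute $O(V^{-1/2+2\delta})$. What remains is \eqref{Sa}, with $\omega_H^\pm=\sqrt2\,e(\pm1/8)\kappa_0^\mp$. \qed

\medskip
{\bf Lemma 3.} {\it Let $\theta=0$ and let $A(Z)$ be a power series with radius of convergence greater than $1$. Then for all $y$ and $w$}
\[
\lim_{V\to\infty}S_V(A(Z)h;0,y;w)=\kappa_H\big(A(Z^{-1})D_{1/Q}\overline h\big)(y)\int_0^\infty w(v)\,dv.
\]

\medskip
{\it Proof.} Let $y\ge1$ and let $n_0$ be a positive integer nearest to $Qy$. Trivially $S_V(h;0,y;w)\ll y^{1/4}V^{1/2+\delta}$ for all $V>0$. Suppose that $V\ge y^{1/2+\delta}$. Then the residue and the error term of Lemma 1 are $O(1)$ uniformly. In \eqref{term} we have $|B|V\gg(y+n)^\delta$, except when $n=n_0$ and the sign is minus. Hence $S_V\ll1+|h(n_0)|$. If moreover $y=n_0/Q$ and $w=w_*$, then
\[
S_V=\kappa_HQ^{-1/2}\,\overline h(n_0)(1+O(1/V))+O(1).
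\]
Comparing this with the trivial bound at $V=y^{1/2+\delta}$ gives $h(n)\ll n^{1/2+2\delta}$. It follows that $S_V(h;0,y;w)\ll y^{1/2+2\delta}$ uniformly for $y\ge1$ and $V>0$.

For fixed $y>0$, \eqref{scale} now gives $S_V(Z^kh;0,y;w)\ll p^{2\delta k}$ uniformly in $V$ and $k\ge0$. With $\delta$ small, the lemma follows from \eqref{S0} by dominated convergence. \qed

\medskip
In the next two lemmas $F\in\LL$ splits at $p$. The first of them is Lemma 2 of \cite{KPI} in our notation.

\medskip
{\bf Lemma 4.} {\it For $k\ge1$ and $p\nmid a$ we have
\[
T_{a/p^k}f=R_k(Z)f+\sum_{j=1}^kc_{k-j}Z^{k-j}g_{a,j},\qquad g_{a,j}=\frac1{\varphi(p^j)}\sum_{\chi}\tau(\overline\chi)\chi(a)g^\chi,
\]
where $\chi$ runs over the primitive characters modulo $p^j$. If $j\geq2$, then $g_{a,j}=T_{a/p^j}g$.}

\medskip
{\it Proof.} Expand $e(an/p^j)$, for $p\nmid n$, in characters modulo $p^j$. The Gauss sums of the imprimitive characters vanish if $j\ge2$, and for $j=1$ we find $T_{a/p}g=g_{a,1}-g/(p-1)$. Now insert this in $T_{a/p^k}f=\sum_\ell c_\ell Z^\ell T_{a/p^{k-\ell}}g$ and use \eqref{WR}. \qed

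\medskip
Let $\UU$ be the group of positive rationals with numerator and denominator prime to $p$.

\medskip
{\bf Lemma 5.} {\it Suppose that $\theta_F=0$, $P\ne1$, and $F^\chi\in\LL$ for all non-principal $\chi$ modulo $p^m$. Let
\[
\sum_{\chi \bmod p^m}\ \sum_{r>0}A(\chi,r)D_rg^\chi=0,
\]
where only finitely many $r$ from each coset of $\UU$ occur. Then all $A(\chi,r)$ vanish.}

\medskip
{\it Proof.} Suppose not. The function $D_rg^\chi$ is supported on $r\UU$. Restricting to one coset and dilating, we may assume that the sum is finite and that all $r$ lie in $\UU$. Multiplication by a character $\psi$ modulo $p^m$, regarded as a function on $\UU$, turns $D_rg^\chi$ into $\psi(r)D_rg^{\chi\psi}$. So we may also assume that the principal character $\chi_0$ occurs.

Now apply $E_0$. By Lemma 2, the non-principal characters contribute a function supported on finitely many cosets of $\UU$. By Lemma 3, $\chi_0$ contributes
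\[
\kappa_FD_{1/q_F}\,\frac{P(Z^{-1})}{\overline P(Z)}\sum_rA(\chi_0,r)D_{1/r}\overline g.
\]
The sum over $r$ is supported on $\UU$, and is non-zero at the least $1/r$ that occurs. Hence $P(Z^{-1})/\overline P(Z)$ is a Laurent polynomial. It has modulus 1 on $|Z|=1$, so it is a monomial. Its winding number is 0, so it is constant. Then $P(Z^{-1})$ is a power series in $Z$, that is, $P=1$. This is a contradiction. \qed

\medskip
An {\it exponential polynomial} is a finite sum of terms $cv^j\rho^v$, with $c,\rho\in\CC$, $\rho\ne0$ and $j\ge0$ an integer.

\medskip
{\bf Lemma 6.} {\it Let $\xi_1,\dots,\xi_L$ be distinct real numbers and $K_1,\dots,K_L$ exponential polynomials. If $\sum_lK_l(v)e(\xi_lp^{-v})=0$ for all large integers $v$, then all $K_l$ vanish.}

\medskip
{\it Proof.} Write the bases as $\rho p^{-n}$, where $n\ge0$ and $\rho$ lies in a finite set no two of whose elements have ratio in $p^{\ZZ}$. The sum becomes $\sum_{j,\rho}v^j\rho^vG_{j,\rho}(p^{-v})$, where $G_{j,\rho}(y)$ is a combination of the $e(\xi_ly)$ with polynomial coefficients. These exponentials are linearly independent over $\CC[y]$. So if some $K_l\neq0$, then some $G_{j,\rho}\neq0$.

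Replace each non-zero $G_{j,\rho}$ by its first non-zero Taylor term. The resulting terms are distinct, so they form a non-zero exponential polynomial $K(v)$. If $R$ is the largest modulus of its bases, the hypothesis gives $K(v)\ll v^{O(1)}(R/p)^v$, which is impossible. \qed

\section{Proof of Theorem 1}

If $P=1$ then \eqref{binomial} holds, so let $P\ne1$. Put
\[
q=q_F,\qquad M=p^m,\qquad b=(M-1)/q,\qquad \kappa=\kappa_{\overline F}.
\]
Then $b$ is an integer prime to $p$, and $E_0\overline f=\kappa D_{1/q}f$. For $\eta=\pm1$ and $k\in\ZZ$ define
\[
C_k^\eta=\kappa^{-1}D_qZ^kE_{\eta/p^k}\overline f.
\]
For $k\le0$ this is $Z^kf$. For $1\le k\le m$, Lemmas 2--4 show that it exists and that
\begin{equation}\label{Ck}
C_k^\eta=Z^k\overline R_k(Z^{-1})f+\sum_{j=1}^k\overline{c_{k-j}}\,\Omega_j^\eta,\qquad \Omega_j^\eta=\kappa^{-1}D_qZ^jE_0\overline{g_{-\eta,j}}.
\end{equation}
Here $\Omega_j^\eta$ is a finite linear combination of functions $D_rg^\chi$ with $\chi$ of conductor $p^j$. Taking $\alpha=-\eta p^k/q$ in \eqref{E} we obtain
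\begin{equation}\label{cusp}
E_{-\eta/q}Z^kf=Z^{-k}E_{-\eta p^k/q}f=\omega_F^{-\eta}\kappa\,D_{1/q^2}T_{\eta/q}C_k^\eta,
\end{equation}
where the superscript of $\omega_F$ is read as a sign. Since $M\equiv1\pmod q$, for $h$ supported on $\NN$ we also have
\begin{equation}\label{period}
E_{-\eta/q}Z^mh=Z^{-m}E_{-\eta/q}h.
\end{equation}
Hence all $C_k^\eta$ exist, and $T_{\eta/q}C_{k+m}^\eta=Z^{-m}T_{\eta/q}C_k^\eta$ for $k\ge0$. We abbreviate $C_k^{+1}$ to $C_k$.

\smallskip
{\it Step 1: $P$ is rational.} The case $\eta=-1$, $k=0$ of the last relation reads $C_m^{-1}=Z^{-m}T_{-b/M}f$. Expand the two sides by \eqref{Ck} and Lemma 4. By Lemma 5 we may compare separately the parts belonging to the principal character and to the characters of conductor $M$. This gives
\begin{equation}\label{two}
R_m(Z)=Z^{2m}\overline R_m(Z^{-1}),\qquad E_0\overline{g_{1,m}}=\kappa D_{1/(qM^2)}\,g_{-b,m}.
\end{equation}
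As $Z^{m-1}$ divides $R_m$, the first identity and \eqref{WR} imply
\begin{equation}\label{rational}
\begin{split}
&W_m(Z)P(Z)=1-r_0Z^{m-1}-r_1Z^m-\overline{r_0}Z^{m+1},\\
&r_0=-\frac{c_{m-1}}{p-1},\qquad r_1=c_m+\frac{c_1c_{m-1}}{p-1}\in\RR.
\end{split}
\end{equation}
If $m=1$, then $W_m$ is constant and $P$ is a polynomial. In Steps 2 and 3 we assume $m\ge2$.

\smallskip
{\it Step 2: the resonance of $g$ at $-1/q$.} Let $Q=qM^2$ and write
\[
h=\overline{g_{1,m}}=T_{-1/M}\overline g=\sum_\chi A_\chi\overline{g^\chi},\qquad h^*=g_{-b,m}=T_{-b/M}g=\sum_\chi A_\chi^*g^\chi,
\]
where $\chi$ has conductor $M$ and all coefficients are non-zero. Apply Lemmas 2 and 5 to the second identity in \eqref{two}. It follows that each $H=\overline{F^\chi}$ has internal shift 0 and conductor $Q$, and that $A_\chi\kappa_H=\kappa A_\chi^*$. Since $\omega_H^+=e(1/8)\kappa_H$, we may add up the formulae \eqref{Sa} for these functions, with $\alpha=1/M$. As $b/M+1/(qM)=1/q$, the result is
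\[
E_0\overline g=E_{1/M}h=e(1/8)\kappa\,T_{-M}D_qE_{-1/(qM)}h^*=e(1/8)\kappa\,T_{-M}D_qE_{-1/q}\,g.
\]
By Lemma 3 the left side equals $\kappa D_{1/q}\overline P(Z^{-1})f$. Thus $E_{-1/q}\,g$ exists and
\begin{equation}\label{key}
E_{-1/q}\,g=e(-1/8)\,D_{1/q^2}T_{M/q}\,\overline P(Z^{-1})f.
\end{equation}

\smallskip
{\it Step 3: $P$ is a polynomial.} By \eqref{rational} there is a polynomial $N(X)=\sum_{l\le L}N_lX^l$, with $N_L\ne0$, such that $B(Z)=N(Z^m)P(Z)=\sum B_kZ^k$ is a polynomial. If $c_{m-1}\neq0$ then $P(Z)\ll|Z|^2$ as $Z\to\infty$, and if $c_{m-1}=0$ then $P(Z)\ll|Z|^m$. So in both cases $\deg B\le(L+1)m$. Apply $E_{-1/q}$ to the identity $N(Z^m)g=B(Z)f$. By \eqref{cusp}, \eqref{period} and \eqref{key},
\begin{equation}\label{blocks}
\omega_0\sum_{l=0}^LN_l\,T_{M^{l+1}/q}Z^{-lm}\overline P(Z^{-1})f=\sum_{l=0}^{L+1}\sum_{k=0}^{m-1}B_{lm+k}\,T_{M^l/q}Z^{-lm}C_k
\end{equation}
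with a constant $\omega_0$ of modulus 1.

We evaluate \eqref{blocks} at $y=p^{-v}$ for large $v$. The functions $\Omega_j^{\eta}$ contribute nothing, since $D_rg^\chi$ vanishes on $(0,r)$. If $G$ is a rational function without poles on $|Z|=1$, then $(G(Z)g)(p^{-v})$ is an exponential polynomial in $v$ for large $v$, and it is non-zero exactly when $G$ has a pole in $0<|Z|<1$. So Lemma 6 applies, with the frequencies $M^l/q$, $0\le l\le L+1$.

On the right of \eqref{blocks} the frequency $M^{L+1}/q$ comes only with $C_0=f$, and this term vanishes at $p^{-v}$. Hence the term $l=L$ on the left vanishes too. This means that $\overline P(Z^{-1})/P(Z)$ has no pole in $0<|Z|<1$. But $P$ has neither zeros nor poles in $|Z|\le1$. Therefore the rational function $P$ has no finite poles, and it is a polynomial. Let $d\ge1$ be its degree, and note that $|u_d|<1$.

\smallskip
{\it Step 4: the case $c_{m-1}\ne0$.} The leading terms in \eqref{rational} show that $d=2$ and that $\ep=pu_2$ equals $\overline{c_{m-1}}/c_{m-1}$. Write $\ep=\nu^2$ and $a(p^k)=\nu^kx_k$, so that $x_0=1$ and $x_{k+1}=x_1x_k-x_{k-1}$. The number $\nu c_{m-1}$ is real and non-zero, hence so is $\nu^mx_{m-1}$. Since $r_1$ is real, we deduce that
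\[
\frac{x_m}{x_{m-1}}+\frac{x_1}{p-1}\in\RR.
\]
If $x_1$ were not real, the recurrence would show by induction that $\Im(x_k/x_{k-1})$ has the sign of $\Im x_1$ for all $k\geq1$, a contradiction. So all $x_k$ are real, and then $\nu^m$ is real. Thus $\ep^m=1$, and \eqref{hecke} holds with $\lambda=\nu x_1$.

\smallskip
{\it Step 5: the case $c_{m-1}=0$.} Now $m\ge2$, and $P$ divides $1-c_mZ^m$, where $c_m$ is real and necessarily non-zero. If $d=m$ we have \eqref{binomial}. Let $d<m$ and take $N=1$ in \eqref{blocks}, which becomes
\[
\sum_{k=0}^du_kC_k=\omega_0T_b\,\overline P(Z^{-1})f=\omega_0\sum_{k=0}^d\overline{u_k}\,Z^{-k}T_{b/p^k}f.
\]
Comparing the parts belonging to the principal character, we get $\overline\rho(Z^{-1})=\omega_0\rho(Z)$, where $\rho(Z)=\sum_{k=0}^d\overline{u_k}Z^{-k}R_k(Z)$. Since $Z\rho(Z)$ is a polynomial, it follows that
\[
\rho(Z)=\rho_{-1}Z^{-1}+\rho_0+\rho_1Z,\qquad|\rho_1|=|\rho_{-1}|.
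\]
On the other hand, by \eqref{WR},
\begin{equation}\label{rho}
\rho(Z)=\overline P(Z^{-1})-A(Z^{-1})P(Z),\qquad A(Z^{-1})=\sum_{k=1}^d\overline{u_k}\,Z^{-k}W_k(Z).
\end{equation}
Here $A$ is a polynomial of degree $d$ with $A(0)=0$ and $A'(0)=-p\rho_{-1}$. If $\ell$ is its order at 0, the highest power of $Z$ in $A(Z^{-1})P(Z)$ is $Z^{d-\ell}$.

Suppose that $\rho_{-1}\ne0$. Then $\ell=1$ and $\rho_1\ne0$, so \eqref{rho} gives $d=2$ and $\rho_1=pu_2\rho_{-1}$. Hence $F_p(s)^{-1}=(1-\alpha p^{-s})(1-\beta p^{-s})$ with $|\alpha\beta|=1$. As $P$ divides $1-c_mZ^m$, the numbers $\alpha^m$ and $\beta^m$ are equal and real, so both are $1$ or both are $-1$. This gives \eqref{hecke}, with $\ep=\alpha\beta$ and $\lambda=\alpha+\beta$.

Suppose that $\rho_{-1}=0$. Then $\rho$ is constant, so $d=\ell\ge2$ and $A(X)=\overline{u_d}X^d$. Now \eqref{rho} gives $\overline{u_k}=\overline{u_d}\,u_{d-k}$, and hence $|u_k|=|u_d|^2|u_k|$, for $0<k<d$. Since $|u_d|<1$, we get $P=1+u_dZ^d$. This divides $1-c_mZ^m$, so $d\mid m$, and \eqref{binomial} holds. \qed

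\section{Proof of Theorem 2}

We keep the notation of Section 4. By Theorem 1 we have only to exclude
\[
P(Z)=1-\xi Z^d,\qquad 0<|\xi|<1,\quad d\ge3,\quad d\mid m.
\]
In this case $c_{ld}=\xi^l$ and all other $c_k$ vanish. So $R_1=(p\xi Z^d-1)/(p-1)$, and $R_{ld-1}=\xi^lZ^{ld}$ for $l\ge1$. By Lemma 4,
\begin{equation}\label{t2}
T_{-b}Z^{-1}f=\frac{p\xi Z^{d-1}f-Z^{-1}f}{p-1}+Z^{-1}g_{-b,1}.
\end{equation}
We apply $E_{-1/q}$ and evaluate at $y=p^j/q^2$, where $j$ is large and $j\equiv-1\pmod d$.

We claim that the last term contributes nothing. Let $\chi$ have conductor $p$. Use \eqref{scale}, and then \eqref{Sa} for $F^\chi$ with $Q=qp^2$ and $\alpha=-1/(qp)$. We see that it suffices to prove that
\[
S_V\big(T_{1/p}\overline{g^\chi};0,p^{j-1}/q;w\big)\to0
\]
for every $w$. Now $T_{1/p}\overline{g^\chi}$ is a linear combination of the $\overline{g^\psi}$ with $\psi$ modulo $p$. For non-principal $\psi$ the main term in \eqref{S0} is a multiple of $g^\psi(p^{j+1})=0$. For $\overline g$, Lemma 3 gives a multiple of $(\overline P(Z^{-1})f)(p^{j-1})$, which is 0 because $d\nmid j-1$. This proves the claim.

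On the left of \eqref{t2} we have
\[
E_{-1/q}T_{-b}Z^{-1}f=E_{-M/q}Z^{-1}f=Z^mE_{-1/q}Z^{m-1}f.
\]
Using \eqref{cusp} and taking absolute values, we obtain
\[
(p-1)\,|(Z^mC_{m-1})(p^j)|=|p\xi C_{d-1}(p^j)-C_{-1}(p^j)|.
\]
Put $x=C_{-1}(p^j)=p^{j/2}c_{j+1}\ne0$. Since $j$ is large and $D_rg^\chi$ is supported on $r\UU$, only the first term of \eqref{Ck} matters. It gives
\[
C_{d-1}(p^j)=\overline\xi x,\qquad (Z^mC_{m-1})(p^j)=\overline\xi^{\,m/d}p^{j/2}c_{j+1-m}=(\overline\xi/\xi)^{m/d}x.
\]
Hence $p-1=\big|\,p|\xi|^2-1\big|$, which is impossible for $0<|\xi|<1$. \qed

\section{Proof of Theorem 3}

Fix $1\le c\le q$ prime to $q$. Let $p>c$ be a prime with $p\equiv c\pmod q$ and $p\notin\PP_q$. Then $p\not\equiv c\pmod\ell$ for every prime $\ell>q$ with $\ell\equiv1\pmod c$. By the prime number theorem for progressions, the upper density of such $p$ among the primes is at most
\[
\prod_{\substack{q<\ell\le L\\ \ell\equiv1\ (\mathrm{mod}\ c)}}\Big(1-\frac1{\ell-1}\Big)
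\]
for every $L$. The product tends to 0, which proves the first assertion.

Now let $p,c,r$ satisfy \eqref{Pq}, and note that $r<p$. For $a\in\{1,r\}$, Lemmas 2--4 give
\begin{equation}\label{t3}
E_{a/p}f=\kappa_FD_{1/q}R_1(Z^{-1})\overline f+\sum_{\chi\neq\chi_0}A(a,\chi)D_{1/q_\chi}\overline{g^\chi}
\end{equation}
with certain constants $A(a,\chi)$, where $q_\chi$ is the conductor of $F^\chi$. By \eqref{E}, for $\alpha>0$ the function
\[
T_\alpha D_{1/\alpha^2}E_\alpha f=\omega_F^+D_qE_{-1/(q\alpha)}\overline f
\]
depends only on $1/(q\alpha)$ modulo 1. As $qa\mid p-c$, it is the same for $\alpha=a/p$ and $\alpha=a/c$. Therefore $E_{a/c}f$ exists and
\[
E_{a/p}f=T_{p(p-c)/(ac)}D_{c^2/p^2}E_{a/c}f.
\]
But $E_{r/c}f=E_{1/c}f$, since $r\equiv1\pmod c$. It follows that
\[
E_{1/p}f=T_{pqk}E_{r/p}f,\qquad k=\frac{p-c}{qr}\cdot\frac{r-1}c.
\]
Both factors of $k$ are positive integers less than $p$, so $p\nmid k$.

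Choose $v_0\ge2$ such that $qp^{v_0}>q_\chi$ for all $\chi$, and take $y=1/(qp^v)$ with $v\ge v_0$. The sum in \eqref{t3} vanishes at $y$, so $E_{1/p}f$ and $E_{r/p}f$ have the same value there. This value must be 0, because $e(pqky)=e(k/p^{v-1})\ne1$. Hence the Laurent series $R_1(Z^{-1})/\overline P(Z)$ contains no power $Z^{-v}$ with $v\ge v_0$. Multiplying by $\overline P(Z)$, we see that the same holds for $R_1(Z^{-1})$. Thus $P=(1-R_1)(p-1)/p$ is a polynomial of degree less than $v_0$. If all $q_\chi$ equal $qp^2$, we may take $v_0=3$. \qed

\section{Proof of Theorem 4}

We first construct a measurable function on the upper half-plane with the required symmetries, and then take its holomorphic projection. The notation of this section is independent of that of Sections 3--6.

Let $k\ge4$ be an even integer, to be fixed later. For a real matrix $\gamma$ with positive determinant and bottom row $(c,d)$ put
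\[
(\phi|\gamma)(z)=\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}\phi(\gamma z),\qquad z=x+iy.
\]
Let $W_Q(z)=-1/(Qz)$ and $W=W_q$. The $L^r$ norms refer to the measure $dx\,dy/y$, and for functions of period 1 they are taken over $0\le x\le1$. By a disc we mean the upper half of a disc with real centre.

In case (a), let $\Gamma$ be generated by $z\mapsto z+1$ and $W$. Let $\VV=\emptyset$, and let $X$ be the set of non-zero elements of $p^{-1}\ZZ/\ZZ$.

In case (b) we have $m=3$, and we put $M=p^3=q+1=24389$. We add to the generators of $\Gamma$ the maps
\[
V_b:\ \frac bM+\zeta\longmapsto\frac{b'}M-\frac1{qM^2\zeta}\qquad(p\nmid b,\ \ bb'\equiv1 \bmod M).
\]
Let $\VV$ be the union of their isometric discs $|z-b/M|<1/(M\sqrt q)$. This set has period $1/p$. Let $X$ be the set of non-zero elements of $p^{-2}\ZZ/\ZZ$.

\smallskip
{\it Step 1: the group.} We show that $\Gamma$ is discrete, and that the exterior $\DD$ of finitely many disjoint discs and their integer translates is a fundamental domain modulo translations. We also find a set $\FF\subset\DD\setminus\VV$ of period 1, containing all $z$ with $y\ge1/2$, with the following properties.

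(i) If $z\notin\VV$, then the number $n(z)$ of $c$ modulo $p$ with $z+c/p\in\FF$ is at least $2p/3$.

(ii) Each $\xi\in X$ either has a neighbourhood in $\FF$, or is represented by a number $|\xi|<1/\sqrt q$ such that $W\xi$ has a neighbourhood in $\DD\setminus\FF$. These points $W\xi$ are distinct modulo 1.

(iii) The set $\FF$ and these neighbourhoods have positive distance from the orbit $\Gamma\infty$.

In case (a) the only disc is $|z|<1/\sqrt q$, whose diameter is less than $1/p$. We take for $\FF$ the complement of a slightly larger disc and its translates.

Consider case (b), in which $156.1<\sqrt q<156.2$. With $bb'=1+\ell M$ we have
\[
U_b:=V_bW=\begin{pmatrix}1+q\ell&b'\\qb&M\end{pmatrix}\in\Gamma_0(q),
\]
so $\Gamma$ is discrete. The elements $U_{\pm1}$ lie in the group generated by $W$ and the translations, and $V_{b'}=V_b^{-1}$. Hence $\Gamma$ is generated by the translations, $W$, the $U_b$ with $2\le|b|\le156$, and those $V_b$ for which neither $b$ nor $b'$ is congruent modulo $M$ to an integer in $[-156,156]$. The isometric discs of these generators and their inverses, and their translates, will be called $W$-, $U$- and $V$-discs. The discs of $U_b$ and $U_b^{-1}$ have the respective endpoints
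\[
-\frac1b,\ \ -\frac1b-\frac2{qb}\qquad\text{and}\qquad\frac\ell b,\ \ \frac\ell b+\frac2{qb}.
\]
We call the reduced fractions $-1/b$ and $\ell/b$ their feet.

Let $\ell_1/b_1$ and $\ell_2/b_2$ be two feet and $c\in\ZZ$. If $\ell_1/b_1-\ell_2/b_2-c/p\neq0$, then its modulus is at least
\begin{equation}\label{feet}
\frac1{p|b_1b_2|}>\frac2{q|b_1|}+\frac2{q|b_2|},
\end{equation}
because $624p<q$. So two $U$-discs can meet only if they have the same foot, and then they are tangent or equal. If they are equal, the corresponding matrices have the same bottom row up to sign, and so differ by a translation. The $U$-discs have distance at least $(1-2/q)/156>1/\sqrt q$ from $\ZZ$, so they miss the $W$-discs.

Next, a closed $V$-disc, with centre $c/M$ say, meets no other closed disc. This is clear for the other $V$-discs. For the $W$-discs it follows from $157\sqrt q>M+1$. The disc of $U_b^{-1}$ has centre $b'/M+1/(qMb)$ and radius at most $1/(2q)$, and $c\ne b'$, so it is missed as well. An intersection with the disc of $U_b$ would give
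\begin{equation}\label{bc}
M-\frac{|b|}{\sqrt q}\le|bc|\le M+2+\frac2q+\frac{|b|}{\sqrt q},\qquad\text{hence}\quad|bc|\in\{M,M+1,M+2\}.
\end{equation}
The first value is excluded by $p\nmid b$. The second would give $c'\equiv\pm b \pmod M$, contrary to the choice of generators. The third is excluded because $M+2=24391$ is prime.

Thus distinct discs are disjoint. By the combination theorem for isometric circles (see \cite{Ford}), their exterior $\DD$ is a fundamental domain modulo translations.

A point $\xi=a/p^2$ of $X$ has distance at least $1/M$ from the centres of the discs in $\VV$, and at least $1/(p^2|b|)>2/(q|b|)$ from any foot $\ell/b$. So it lies outside all closed discs, unless $1\le|a|\le5$. In that case $|\xi|<1/\sqrt q$ and
\[
W\xi=-\frac{p^2}{qa}=-\frac1{b_0}-\frac1{qb_0},\qquad b_0=pa,\quad|b_0|\le145.
\]
This point is outside the closed $W$-discs. It is outside the closed $U$-discs, since $-1/b_0$ is not a foot and the estimate \eqref{feet} applies to it. It is outside the closed $V$-discs by \eqref{bc}, since $b_0c$ is divisible by $p$ but not by $p^2$. The ten points $W\xi$ are distinct and non-zero modulo 1, and their denominators are prime to $p$. Hence they are distinct modulo $1/p$ and do not belong to $X$.

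Let $\FF$ be the complement of $\VV$ and of a small neighbourhood of the $W$-discs, the $U$-discs and the points $W\xi+\ZZ$. Of the $p$ points $z+c/p$, at most one is near a $W$-disc, at most one is near a $U$-disc by \eqref{feet}, and at most one is near a point of $W\xi+\ZZ$ for some $\xi$. This proves (i) and (ii). Every finite point of $\Gamma\infty$ lies in a closed disc. If it lies in the disc of a generator $V_b$, then it is the image under $V_b^{-1}$ of $\infty$ or of a point in a closed disc other than that of $V_b^{-1}$. It therefore stays away from the boundary circle, and (iii) follows.

We now treat both cases together. Let $\psi$ have period 1 and be supported on $\FF$ and the neighbourhoods in (ii). Let $\Ext\psi$ be the $\Gamma$-invariant function which equals $\psi$ on $\DD$. Then
\begin{equation}\label{ext}
\|\Ext\psi\|_\infty=\|\psi\|_\infty,\qquad\|\Ext\psi\|_r\ll\|\psi\|_r\quad(1\le r<\infty).
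\end{equation}
To prove the second bound we need $\sum|\gamma'(z)|\ll1$ on the support of $\psi$ with $0\le x\le1$, where $\gamma$ runs over $\Gamma$ modulo translations on the left. Take an interval $I\subset[0,1]$ outside all closed discs. By (iii), $|\gamma'(z)|\ll|\gamma'(x')|$ for $x'\in I$. The intervals $\gamma I$ are disjoint modulo 1, so $\sum\int_I|\gamma'|\le1$, as required.

\smallskip
{\it Step 2: the local factor.} For $\phi$ of period 1 define the function
\[
\Delta\phi(z)=\sum_{c=0}^{p-1}\phi(z+c/p)+p\sum_{j\ge1}u_j\phi(p^jz),
\]
which has period $1/p$. The operator $\Delta$ is bounded on every $L^r$. For a function $\nu$ of period $1/p$ on the complement of $\VV$ put $K\nu=\Ext(1_{\FF}\,\nu/n)$, and define $A$ by $\Delta K\nu=\nu+A\nu$ outside $\VV$. By (i), the norm of $A$ on $L^\infty$ is at most
\[
\frac3{2p}\Big(\frac p3+p\sum_{j\geq1}|u_j|\Big)<1.
\]
By \eqref{ext}, $A$ is bounded on $L^1$. By the Riesz--Thorin theorem we can fix $r\in[2,\infty)$ such that its norm on $L^r$ is less than 1. Hence the operator
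\[
L\psi=\Ext\psi-K(1+A)^{-1}\Delta\Ext\psi
\]
is bounded on $L^r$, and on $L^\infty$ uniformly in $k$.

The function $\phi=L\psi$ is $\Gamma$-invariant, and $\Delta\phi=0$ outside $\VV$. In fact $\Delta\phi=0$ almost everywhere. Indeed, in case (b),
\[
\Delta\phi\Big(\frac bM+\zeta\Big)=\sum_{\substack{b_1\bmod M\\ b_1\equiv b\ (\mathrm{mod}\ p^2)}}\phi\Big(\frac{b_1}M+\zeta\Big)+pu_3\phi(M\zeta).
\]
Applying the $V_{b_1}$ to the sum and $W$ to the last term, we find that $\Delta\phi$ is invariant under each $V_b$. These maps increase the height inside their discs and $\Gamma$ is discrete, so finitely many of them carry any given point out of $\VV$.

For $n\ge1$ consider the bounded functional on $L^r$ given by
\[
\Lambda_n(\phi)=\int_0^\infty\!\!\int_0^1\phi(z)e(-nx)(ny)^{k/2-1}e^{-2\pi ny}\,\frac{dx\,dy}y.
\]
Let $\psi_0(z)=e(x)$ for $1\le y\le2$, and $\psi_0(z)=0$ otherwise. For $y\ge1/2$ the difference $L\psi_0-\psi_0$ has period $1/p$. Hence
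\[
\Lambda_1(L\psi_0)=\int_1^2y^{k/2-2}e^{-2\pi y}dy+O(2^{-k/2}),
\]
and we fix $k$ so large that this is non-zero.

\smallskip
{\it Step 3: the remaining twists.} Divide $X$ into classes modulo $1/p$. Let $\Pi$ be the orthogonal projection of $\CC^X$ onto the vectors with sum 0 on each class. For small $\rho>0$ define an involution $J$ on $\CC^X$-valued functions by
\[
(J\Phi)_{a/p^j}=\Phi_{a'/p^j}|W_{1/\rho^2}\qquad(aa'\equiv1\bmod p^j).
\]
It commutes with $\Pi$, since inversion permutes the classes.

Let $\psi=(\psi_\xi)_{\xi\in X}$ be in $L^r$, supported in $|\zeta|<\rho$, with $\Pi\psi=\psi$. We also regard $\psi$ as a function of period 1, by placing $\psi_\xi(\zeta)$ at $\xi+\zeta$ and, when $|\xi|<1/\sqrt q$, moving this piece by $|W$ to a neighbourhood of $W\xi$. Put
\[
\phi=L(\psi_0+\psi),\qquad\Phi(\zeta)=\Pi\big((\phi(\xi+\zeta))_{\xi\in X}\big).
\]
We shall choose $\psi$ so that $\Phi=J\Phi$.

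Let $|\zeta|<\rho_0$, where $\rho_0$ is small and independent of $\rho$. By (ii), the difference $\phi(\xi+\zeta)-\psi_\xi(\zeta)$ vanishes if $|\xi|<1/\sqrt q$, and has one common value for all the other $\xi$ in a class. Summing over the class and using $\Delta\phi=0$, we get
\[
|\Phi(\zeta)-\psi(\zeta)|\ll|\phi(\zeta)|+\sum_{j\ge1}|u_j\phi(p^j\zeta)|.
\]
The integral of $|\phi|^r$ over $|z|<R$ is $O(R\|\phi\|_r^r)$ for every $R>0$. For $R>1/q$ this follows from periodicity. For $R\le1/q$ we first apply $W$, which turns it into the integral of $|\phi(z)|^r/(q|z|^2)$ over $|z|>1/(qR)$. Consequently
\begin{equation}\label{small}
\int_{|\zeta|<R}|\Phi-\psi|^r\,\frac{dx\,dy}y\ll R\,\|\phi\|_r^r\qquad(R\le\rho_0).
\end{equation}
Furthermore
\[
\int_{|\zeta|<\rho}|J\Phi|^r\,\frac{dx\,dy}y=\int_{|\zeta|>\rho}|\Phi|^r\frac{\rho^2}{|\zeta|^2}\,\frac{dx\,dy}y\ll\sqrt\rho\,\|\phi\|_r^r,
\]
by \eqref{small} for $|\zeta|<\sqrt\rho$ and by periodicity for $|\zeta|\geq\sqrt\rho$.

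These estimates also hold with 0 in place of $\psi_0$. Hence for small $\rho$ the affine map
\[
\psi\longmapsto1_{|\zeta|<\rho}\,(J\Phi-\Phi+\psi)
\]
is a contraction, and its fixed point has norm $O(\rho^{1/(2r)})$. For this $\psi$ we have $\Phi=J\Phi$ on $|\zeta|<\rho$, and therefore almost everywhere, as $J$ is an involution. If $\rho$ is small enough, we still have $\Lambda_1(\phi)\ne0$.

\smallskip
{\it Step 4: the Dirichlet series.} With $w=u+iv$ in the upper half-plane, let
\[
G(z)=\iint\frac{\phi(w)v^{k/2}}{(z-\overline w)^k}\,\frac{du\,dv}{v^2}=\sum_{n\ge1}a(n)n^{(k-1)/2}e(nz).
\]
The integral converges absolutely by H\"older's inequality. By the Lipschitz summation formula, $a(n)$ is a fixed non-zero multiple of $\sqrt n\,\Lambda_n(\phi)$. We rescale so that $a(1)=1$. The inequalities of Cauchy--Schwarz, Bessel and H\"older give
\[
\sum_{N<n\le2N}|a(n)|^2\ll N\int_0^\infty\!\!\int_0^1|\phi|^2\min\Big(Ny,\frac1{Ny}\Big)\frac{dx\,dy}y\ll N,
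\]
so $F(s)=\sum a(n)n^{-s}$ converges absolutely for $\sigma>1$.

The map $\phi\mapsto G$ carries $|\gamma$ to the usual action $|_k\gamma$ of weight $k$. Thus $G|_kW=G$, and the relation $\Delta\phi=0$ becomes
\[
a(n)+\sum_{j\ge1}u_jp^{j/2}a(n/p^j)=0\qquad(p\mid n).
\]
Let $\chi$ have conductor $p$ in case (a), or $p$, $p^2$ or $p^3$ in case (b), and let $G_\chi$ be the twist of $G$ by $\chi$. If the conductor is $p^j$, then $\tau(\overline\chi)G_\chi(z)=\sum_{c}\overline\chi(c)G(z+c/p^j)$, and we obtain
\[
\tau(\overline\chi)G_\chi=\tau(\chi)\,G_{\overline\chi}|_kW_Q.
\]
For $j=3$ this holds with $Q=qM^2$, by the invariance under the $V_b$. Otherwise it holds with $Q=\rho^{-2}$, because $\Phi=J\Phi$ and $\chi$ has sum 0 on each class.

The series with coefficients $\overline{a(n)}$ satisfies all the same relations, so we may replace $a(n)$ by its real part. Then $F^{\overline\chi}=\overline{F^\chi}$. Hecke's Mellin transform argument shows that $F$ and the $F^\chi$ are entire of finite order, and satisfy functional equations with the $\gamma$-factors $(\sqrt Q/2\pi)^s\Gamma(s+\frac{k-1}2)$, where $Q=q$ for $F$. So they belong to $\S^\sharp$ and have degree 2, and $q_F=q$. Finally,
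\[
P(p^{1/2-s})F(s)=\sum_{p\nmid n}\frac{a(n)}{n^s},
\]
and $P$ has no zeros in a disc of radius greater than 1. Hence $F$ splits at $p$ with the prescribed local factor. \qed

\end{document}
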